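\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcB}{\mathcal{B}}
\DeclareMathOperator{\asdim}{asdim}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}

\title{The asymptotic dimension of warped cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the asymptotic dimension of the warped cone of an arbitrary Lipschitz action of a virtually polycyclic group on a closed manifold. Earlier results required the action to be free. We also show that the warped cone over the boundary of a hyperbolic group has finite asymptotic dimension.
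\end{abstract}
\subjclass[2020]{51F30, 20F69, 37B05}
\keywords{Warped cones, asymptotic dimension, polycyclic groups}
\maketitle

\section{Introduction}

Throughout, $\Gamma$ is a group with a finite symmetric generating set $S$ containing $1$, and metrics may take the value $\infty$. If $\Gamma$ acts on a metric space $(Y,d)$, the \emph{warped metric} $d_\Gamma$ is the largest metric with $d_\Gamma\le d$ and $d_\Gamma(y,sy)\le1$ for all $s\in S$, $y\in Y$. For a compact metric $\Gamma$-space $X$ let $\mcO X$ be the disjoint union of the rescaled copies $(X,td)$, $t\ge1$, placed at infinite distance from each other. The \emph{warped cone} $\mcO_\Gamma X$ is $\mcO X$ with the warped metric. We write $h$ for the Hirsch length and $\Sigma(X)$ for the closure of the set of point stabilizers in the space of subgroups of $\Gamma$. Doubling spaces and the Nagata dimension $\dim_N$ are recalled in Notation~\ref{not:basics} and Definition~\ref{def:col}.

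\begin{theorem}[Main Theorem]\label{thm:main}
Let a virtually polycyclic group $\Gamma$ act by Lipschitz homeomorphisms on a compact doubling metric space $X$. Then
\[\asdim\mcO_\Gamma X\le\dim_NX+h(\Gamma)-\min\{h(H)\mid H\in\Sigma(X)\}.\]
If $X$ is a closed connected Riemannian manifold, then $\dim_NX=\dim X$ and equality holds.
\end{theorem}

The number $h(\Gamma)-\min\{h(H)\mid H\in\Sigma(X)\}$ is the asymptotic dimension of the disjoint union of all orbits, viewed as Schreier graphs, see Proposition~\ref{prop:orbits}. So over a manifold the dimensions of the space and of the orbits add up. For example, the warped cone of a diffeomorphism of $M$ has asymptotic dimension $\dim M$ if the diffeomorphism has finite order, and $\dim M+1$ otherwise.

Warped cones were introduced by Roe, who showed that they have property~A for amenable Lipschitz actions \cite{Roe}. To our knowledge, the problem of deciding whether their asymptotic dimension is finite, and of finding its value, has so far been treated only for free actions. Wu and Zacharias related the asymptotic dimension of the warped cone of a free Lipschitz action to the amenability dimension of the action, see \cite[Theorem~8.1]{Saw}. Together with the work of Szab\'o, Wu and Zacharias \cite{SWZ} this gives finiteness for free actions of virtually nilpotent groups. For a free isometric action on a closed $n$-manifold Sawicki proved that the asymptotic dimension is either infinite or equal to $\asdim(\Gamma\times\bbZ^n)$ \cite[Theorem~B]{Saw}. His argument lifts large balls from the warped cone to $\Gamma\times\mcO X$, and this is possible exactly when the action is free \cite{SW}.

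Freeness is a serious restriction. By Fuller's theorem \cite{Ful} no infinite polycyclic group acts freely on a closed manifold of non-zero Euler characteristic, and an infinite hyperbolic group never acts freely on its boundary. Non-free actions of virtually nilpotent groups were studied by Hirshberg and Wu \cite{HW}, who construct long thin covers and bound the asymptotic dimension of the orbits. Their covers are thin at one prescribed scale of $X$. A warped cone sees all scales of $X$ at once, and a point may look fixed at one scale and free at the next.

In Section~\ref{sec:applications} we pass from polycyclic groups to actions which are finitely amenable relative to polycyclic subgroups. This yields the following.

\begin{cor}\label{cor:hyp}
Let $\Gamma$ be a non-elementary hyperbolic group and equip $\partial\Gamma$ with a visual metric. Then
\[\asdim\mcO_\Gamma\partial\Gamma\le2\dim\partial\Gamma+1.\]
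Equality holds if $\Gamma$ is the fundamental group of a closed hyperbolic manifold.
\end{cor}

The proof of Theorem~\ref{thm:main} splits the cone according to which group elements move points only a bounded distance. Treating the points with short orbits separately is a technique from the construction of long covers of flow spaces by Bartels, L\"uck and Reich \cite{BLR} and by Kasprowski and R\"uping \cite{KR}. Here there are infinitely many parts, and they are organized by Noetherian induction. On the part where exactly the subgroup $H$ has bounded displacement, the group $N_\Gamma(H)/H$ acts freely up to bounded error. A similar passage to normalizers is used for Borel actions by Schneider and Seward \cite{SS}. The induction is the reason for the restriction to polycyclic groups. It does not cover, for instance, arbitrary actions of solvable Baumslag--Solitar groups.

Each part is covered in two steps. In Section~\ref{sec:partitions} we construct a bounded number of partitions of the cone such that every long piece of an orbit avoids the boundaries of one of them. In Section~\ref{sec:cover} we use these to pull back covers of a free action on a zero-dimensional space, which exist by a theorem of Conley, Jackson, Marks, Seward and Tucker-Drob \cite{CJMST}. This gives a finite but poor bound. It is then lowered to the dimension of the bounded subsets of the part, which we estimate in Section~\ref{sec:local}. The lower bound comes from the cubes of Section~\ref{sec:cubes}.

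\section{Basic properties of warped spaces and notation}

\begin{notation}\label{not:basics}~
\begin{enumerate}
\item The word length of $g\in\Gamma$ is $|g|$, so that $S^R=\{g\mid|g|\le R\}$. The letters $R,D,m$ denote positive integers, and $B_r(y)$ is the closed ball for $d$.
\item A \emph{Lipschitz $\Gamma$-space} is a non-empty metric space $Y$ with an action for which all $s\in S$ are $\lambda$-Lipschitz for some $\lambda\ge1$. We write $Y_\Gamma$ for $(Y,d_\Gamma)$.
\item $Y$ is \emph{doubling} if there are $C,b\in\bbN$ such that for $0<s\le t$ a ball of radius $t$ contains at most $C(t/s)^b$ points with pairwise distances greater than $s$.
\item Subgroups $H_i$ converge to $H$ if for every finite $F\subseteq\Gamma$ we eventually have $H_i\cap F=H\cap F$. The space of subgroups is compact and metrizable.
\item We say that $g$ \emph{carries $y$ to $y'$ at scale $R$} if $|g|\le R$ and $d(gy,y')\le\lambda^RR$.
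\end{enumerate}
\end{notation}

If $X$ is a doubling Lipschitz $\Gamma$-space, then so is $\mcO X$, and $\Sigma(\mcO X)=\Sigma(X)$. From now on $Y$ is a Lipschitz $\Gamma$-space. The next lemma is standard, compare \cite[Section~2]{Saw}.

\begin{lemma}\label{lem:carry}
We have $d_\Gamma(y,y')\le|g|+d(gy,y')$ for all $g\in\Gamma$. If $d_\Gamma(y,y')<R$, then some element carries $y$ to $y'$ at scale $R$.
\end{lemma}
\begin{proof}
The first claim is clear. If $d_\Gamma(y,y')<R$, we can move from $y$ to $y'$ by fewer than $R$ applications of generators, interleaved with jumps of total $d$-length less than $R$. Let $g$ be the product of these generators. Each generator multiplies the error accumulated so far by at most $\lambda$, so $d(gy,y')\le\lambda^RR$.
\end{proof}

\begin{definition}
For a non-empty subset $A\subseteq Y$ put
\begin{align*}
\Gamma_A&\coloneqq\{g\in\Gamma\mid\sup\nolimits_{y\in A}d(gy,y)<\infty\},\\
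A[m]&\coloneqq\{y\in A\mid d(gy,y)>m\text{ for all }g\in S^m\setminus\Gamma_A\}.
\end{align*}
We call $A$ a \emph{stratum} if $A[m]\ne\emptyset$ for all $m$. In this case $\Gamma_A$ is called an \emph{asymptotic stabilizer}. We say that $Y$ is \emph{Noetherian} if for all non-empty subsets $A_1\supseteq A_2\supseteq\dots$ the sequence $\Gamma_{A_1}\subseteq\Gamma_{A_2}\subseteq\dots$ is eventually constant.
\end{definition}

Since the action is Lipschitz, $\Gamma_A$ is a subgroup. The sets $A[m]$ decrease with $m$. All subgroups of a virtually polycyclic group are finitely generated, so for such groups every $Y$ is Noetherian.

\begin{notation}\label{not:stratum}
For a stratum $A$ we write $H\coloneqq\Gamma_A$, $N$ for the normalizer of $H$ and $Q\coloneqq N/H$. For $\eta\in H$ let $\beta(\eta)\coloneqq\sup_{y\in A}d(\eta y,y)$. The image of $g\in N$ in $Q$ is $\bar g$. We give $Q$ the proper right-invariant metric
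\[d_Q(q,q')\coloneqq\min\{|g|\mid g\in N,\ \bar gq=q'\}.\]
\end{notation}

If $g,g'\in N$ and $\bar g=\bar g'$, then
\begin{equation}\label{eq:error}
d(gy,g'y)\le\lambda^{|g|}\beta(g^{-1}g')\quad\text{for all }y\in A.
\end{equation}

\begin{lemma}\label{lem:normalizer}
Let $A$ be a stratum. For every $R$ there is $m$ such that every element which carries a point of $A[m]$ to a point of $A[m]$ at scale $R$ lies in $N$.
\end{lemma}
\begin{proof}
For each of the finitely many $g\in S^R\setminus N$ choose $\eta\in H$ such that $g\eta g^{-1}\notin H$ or $g^{-1}\eta g\notin H$. Suppose that $g$ carries $y\in A$ to $y'\in A$ at scale $R$, and put $r\coloneqq\lambda^RR$. Then
\begin{align*}
d(g\eta g^{-1}y',y')&\le\lambda^{|g\eta g^{-1}|}r+\lambda^R\beta(\eta)+r,\\
d(g^{-1}\eta gy,y)&\le\lambda^R\bigl(\lambda^{|\eta|}r+\beta(\eta)+r\bigr).
\end{align*}
These bounds do not depend on $y,y'$. So for large $m$ the points $y,y'$ cannot both lie in $A[m]$.
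\end{proof}

\section{Dimension theory}

It is convenient to describe covers by colorings.

\begin{definition}\label{def:col}
An \emph{$R$-chain} in a metric space is a finite sequence in which consecutive points have distance less than $R$. A set is \emph{$D$-small} if any two of its points have distance less than $D$. A \emph{$(k,R,D)$-coloring} of a subset $A$ is a map $A\to\{0,\dots,k\}$ for which every monochromatic $R$-chain in $A$ is $D$-small.

We have $\asdim A\le k$ if for every $R$ there is a $(k,R,D)$-coloring for some $D$. We have $\dim_NA\le k$ if there is $c>0$ such that a $(k,s,cs)$-coloring exists for every real $s>0$.
\end{definition}

Rescaling shows that $\asdim\mcO X\le\dim_NX$. Doubling spaces have finite Nagata dimension, and a compact Riemannian $n$-manifold has Nagata dimension $n$ \cite{LS}. The following is the usual argument for the finite union theorem, see \cite{BD}.

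\begin{lemma}\label{lem:union}
If $A$ has a $(k,R,D)$-coloring and $A'$ has a $(k,D+2R,D')$-coloring, then $A\cup A'$ has a $(k,R,D'+2D+2R)$-coloring. In particular, a finite union of subsets of asymptotic dimension at most $k$ has asymptotic dimension at most $k$.
\end{lemma}
\begin{proof}
Use the second coloring on $A'$ and the first on $A\setminus A'$. In a monochromatic $R$-chain every run of consecutive points outside $A'$ is $D$-small. Hence the points in $A'$ form a $(D+2R)$-chain. If there are such points, then every point of the chain has distance less than $D+R$ from one of them.
\end{proof}

The next lemma lowers a finite bound to a local one. Arguments of this kind appear in \cite{BL,Saw,CJMST}.

\begin{lemma}\label{lem:lower}
Let $k,l\ge0$ and a function $f\colon\bbN\to\bbN$ be given. For every $R$ there are $R'$ and $D$ with the following property. Suppose that $A$ has an $(l,R',D')$-coloring for some $D'$, and that every $D'$-small subset of $A$ has a $(k,s,f(s))$-coloring for all $s\in\bbN$. Then $A$ has a $(k,R,D)$-coloring.
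\end{lemma}
\begin{proof}
Put $R_0\coloneqq R$, $D_0\coloneqq f(R)$ and
\[R_j\coloneqq D_{j-1}+2R,\qquad D_j\coloneqq f(R_j)+2D_{j-1}+2R.\]
Let $R'\coloneqq\max_{j\le l}R_j$ and $D\coloneqq D_l$. Let $A_0,\dots,A_l$ be the color classes of the given coloring. Being joined by an $R'$-chain in $A_j$ is an equivalence relation with $D'$-small classes. Coloring the classes separately gives a $(k,R_j,f(R_j))$-coloring of $A_j$. By Lemma~\ref{lem:union} and induction, $A_0\cup\dots\cup A_j$ has a $(k,R,D_j)$-coloring.
\end{proof}

We will use the following four theorems.

\begin{theorem}[{Hurewicz theorem \cite{BDLM}, see also \cite{BD}}]\label{thm:hurewicz}
Let $\pi\colon\mcB\to Q$ be a map of metric spaces with $d(\pi(y),\pi(y'))\le d(y,y')+1$. Suppose that for all $\rho,R$ there is $D$ such that the preimage of every ball of radius $\rho$ has an $(n,R,D)$-coloring. Then $\asdim\mcB\le n+\asdim Q$.
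\end{theorem}

\begin{theorem}[{\cite{DS}}]\label{thm:hirsch}
The asymptotic dimension of a virtually polycyclic group is its Hirsch length.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.3]{CJMST}}]\label{thm:dad}
A free action of a virtually polycyclic group $Q$ on a compact metrizable zero-dimensional space $\Omega$ has finite dynamic asymptotic dimension. That is, there is $e$ such that for every finite $T\subseteq Q$ there are a clopen partition $\Omega=\Omega_0\sqcup\dots\sqcup\Omega_e$ and a finite set $T'\subseteq Q$ with the following property. If $s_1,\dots,s_j\in T$ and the points $\omega,s_1\omega,s_2s_1\omega,\dots,s_j\cdots s_1\omega$ lie in the same $\Omega_c$, then $s_j\cdots s_1\in T'$.
\end{theorem}

The definition in \cite{GWY} uses open covers, but in $\Omega$ these can be shrunk to clopen partitions.

\begin{theorem}[{Hex theorem \cite{Gale}}]\label{thm:hex}
If the grid $\{0,\dots,t\}^n$, $n\ge1$, is colored with $n$ colors, then two opposite faces are joined by a monochromatic path whose steps change each coordinate by at most one.
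\end{theorem}

\section{Partitions in general position}\label{sec:partitions}

The number of partitions in the next lemma does not depend on the finite set $F$. The random partitions and the use of the Lov\'asz local lemma follow Gupta, Krauthgamer and Lee \cite{GKL}.

\begin{lemma}\label{lem:partitions}
Let $Y$ be doubling with constants $C,b$, let $F\subseteq\Gamma$ be finite and $r\ge1$. There are $\rho\ge r$, a subset $Z\subseteq Y$ with pairwise distances greater than $\rho$, and maps $p_0,\dots,p_b\colon Y\to Z$ such that:
\begin{enumerate}
\item $d(y,p_a(y))\le2\rho$ for all $a$ and $y$;
\item for every $y\in Y$ there is $a$ such that $p_a$ is constant on each of the balls $B_r(gy)$, $g\in F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda\ge1$ be a Lipschitz constant for all elements of $F\cup F^{-1}$, let $s\coloneqq r+\Lambda$, and let $\rho\ge s$ be an integer. Let $Z$ and $Y_0$ be maximal subsets of $Y$ with pairwise distances greater than $\rho$ and $1$ respectively, and well-order $Z$. For $0\le a\le b$ and $z\in Z$ choose $t(a,z)\in\{\rho+1,\dots,2\rho\}$ uniformly and independently at random. Let $p_a(y)$ be the first $z$ with $d(y,z)\le t(a,z)$. It exists by the maximality of $Z$, and (1) holds.

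Say that $a$ \emph{cuts} $x\in Y$ if $|d(x,z)-t(a,z)|\le s$ for some $z\in Z$. If $a$ does not cut $x$, then $p_a$ is constant on $B_s(x)$. Only the at most $3^bC$ points of $Z\cap B_{3\rho}(x)$ matter here. So $a$ cuts $x$ with probability at most $3^bC(2s+1)/\rho$.

For $y\in Y_0$ let $E_y$ be the event that every $a$ cuts some point of $Fy$. By independence its probability is at most
\[p\coloneqq\bigl(3^bC|F|(2s+1)/\rho\bigr)^{b+1}.\]
The events $E_y$ and $E_{y'}$ depend on disjoint sets of variables unless $d(gy,g'y')\le6\rho$ for some $g,g'\in F$. In that case $y'\in B_{6\Lambda\rho}(g'^{-1}gy)$. For given $y$ this happens for at most
\[\Delta\coloneqq C|F|^2(6\Lambda\rho)^b\]
points $y'\in Y_0$. For large $\rho$ we have $4p\Delta\le1$. By the Lov\'asz local lemma \cite[Chapter~5]{AS} any finite number of the events $E_y$ can then be avoided simultaneously. Each event depends on finitely many variables, so by compactness all of them can be avoided.

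Finally, every $y\in Y$ has distance at most $1$ from some $y_0\in Y_0$, and then $B_r(gy)\subseteq B_s(gy_0)$ for $g\in F$. This gives (2).
\end{proof}

\section{Bounded subsets of a stratum}\label{sec:local}

In this section and the next we fix a stratum $A\subseteq Y$ and use Notation~\ref{not:stratum}. Chains, small sets and colorings in $A$ refer to $d_\Gamma$.

\begin{prop}\label{prop:local}
Suppose that $k\coloneqq\asdim Y+\asdim Q$ is finite. There is a function $f$ with the following property. For every $D$ there is $m$ such that every $D$-small subset of $A[m]$ has a $(k,s,f(s))$-coloring for all $s\in\bbN$.
\end{prop}
\begin{proof}
For each $D$ choose $m(D)\ge3\lambda^{3D}D$ such that Lemma~\ref{lem:normalizer} holds at scale $D$. Let $B\subseteq A[m(D)]$ be non-empty and $D$-small, and fix $y_0\in B$. For $y\in B$ choose $\gamma_y$ carrying $y_0$ to $y$ at scale $D$. Then $\gamma_y\in N$, and we define
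\[\pi\colon B\to Q,\qquad y\mapsto\bar\gamma_y.\]
Suppose that $g$ carries $y\in B$ to $y'\in B$ at scale $D$. Then $g\in N$. The element $\gamma_{y'}^{-1}g\gamma_y$ has length at most $3D$ and moves $y_0$ by at most $3\lambda^{3D}D$. As $y_0\in A[m(D)]$, it lies in $H$. Thus
\begin{equation}\label{eq:pi}
\pi(y')=\bar g\,\pi(y).
\end{equation}
If $d_\Gamma(y,y')<R$, then by Lemma~\ref{lem:carry} we can take such a $g$ which carries $y$ to $y'$ at scale $\min(R,D)$. In particular $d_Q(\pi(y),\pi(y'))\le d_\Gamma(y,y')+1$.

Let $\rho,R$ and $q_0\in Q$ be given, and let $B_0\subseteq B$ be the preimage of the ball of radius $\rho$ about $q_0$. For $y\in B_0$ choose $g_y\in N$ with $|g_y|\le\rho$ and $\bar g_y\pi(y)=q_0$, and put $\iota(y)\coloneqq g_yy$. Let $y,y'\in B_0$ with $d_\Gamma(y,y')<R$, and take $g$ as above. By \eqref{eq:pi} the element $\eta\coloneqq g_y^{-1}g_{y'}g$ lies in $H$, and $|\eta|\le2\rho+R$. Hence
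\[d(\iota(y),\iota(y'))\le d(g_yy,g_y\eta y)+d(g_{y'}gy,g_{y'}y')\le\lambda^\rho\beta(\eta)+\lambda^{\rho+R}R.\]
The right hand side is less than a number $R_1$ which depends only on $A$, $\rho$ and $R$. Conversely, $d_\Gamma(y,y')\le2\rho+d(\iota(y),\iota(y'))$ for all $y,y'\in B_0$. Let $n\coloneqq\asdim Y$. An $(n,R_1,D_1)$-coloring of $(Y,d)$ therefore pulls back along $\iota$ to an $(n,R,D_1+2\rho)$-coloring of $B_0$. The bound does not depend on $D$, $B$ or $q_0$.

Now let $\mcB$ be the disjoint union of the spaces $(B,d_\Gamma)$, indexed by all pairs $(D,B)$ as above. Give points in different pieces $(D,B)$ and $(D',B')$ the distance $D+D'$. Since $\pi(B)$ lies within distance $D$ of $1\in Q$, the resulting map $\pi\colon\mcB\to Q$ still increases distances by at most $1$. An $R$-chain which meets more than one piece meets only pieces with $D<R$, and so it is $2R$-small. Thus Theorem~\ref{thm:hurewicz} applies and gives $\asdim\mcB\le k$. Choose $f(s)$ such that $\mcB$ has a $(k,s,f(s))$-coloring.
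\end{proof}

\section{Covering a stratum}\label{sec:cover}

\begin{prop}\label{prop:cover}
Suppose that $Y$ is doubling and $Q$ is virtually polycyclic. There is $l$ such that for every $R$ there are $m$ and $D$ for which $A[m]$ has an $(l,R,D)$-coloring.
\end{prop}
\begin{proof}
We first construct a free action of $Q$ which does not depend on $R$. Choose a set-theoretic section $\sigma\colon Q\to N$ with $\sigma(1)=1$, and finite symmetric sets $1\in K_1\subseteq K_2\subseteq\dots$ with union $Q$. Let $\Lambda_i\ge1$ be an integer which is a Lipschitz constant for all $\sigma(u)^{\pm1}$, $u\in K_i$, and put
\[J_i\coloneqq2C|K_i|(5\Lambda_i^2)^b+1.\]
Call a map $\omega_i$ from a subset of $Q$ to $\{1,\dots,J_i\}$ \emph{$i$-proper} if $\omega_i(uq)\ne\omega_i(q)$ whenever $u\in K_i\setminus\{1\}$ and both sides are defined. Since $J_i>|K_i|$, every such map extends, one point at a time, to an $i$-proper map on $Q$.

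Let $\Omega$ be the space of all sequences $\omega=(\omega_i)_{i\ge1}$ of $i$-proper maps on $Q$. It is compact, metrizable and zero-dimensional. The group $Q$ acts on it by $(q'\omega)_i(q)\coloneqq\omega_i(qq')$. The action is free, because $(u\omega)_i(1)\ne\omega_i(1)$ for $u\in K_i\setminus\{1\}$. Let $e$ be as in Theorem~\ref{thm:dad}. We will use $(b+1)(e+1)$ colors.

\emph{Choices depending on $R$.} Let $T\subseteq Q$ be the image of $N\cap S^R$. Take $\Omega_0,\dots,\Omega_e$ and $T'$ from Theorem~\ref{thm:dad}, with $1\in T'$. The sets $\Omega_c$ are clopen. So there are $i_0$ and a finite set $W\subseteq Q$ containing $1$ such that the restrictions $\omega_i|_W$, $i\le i_0$, determine which $\Omega_c$ contains $\omega$. Put
\[U\coloneqq WTT'(T')^{-1}.\]
By \eqref{eq:error} there is $r\ge1$ such that for all $y\in A$ and $q\in U$ we have
\begin{align}
d(\sigma(u)\sigma(q)y,\sigma(uq)y)&\le r\quad\text{if }u\in K_{i_0},\label{eq:r1}\\
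d(\sigma(q)y',\sigma(q\bar g)y)&\le r\quad\text{if $g\in N$ carries $y$ to $y'$ at scale $R$.}\label{eq:r2}
\end{align}
Apply Lemma~\ref{lem:partitions} to $F=\sigma(U)$ and $r$ to obtain $\rho$, $Z$ and $p_0,\dots,p_b$.

For $i\le i_0$ join distinct points $z,z'\in Z$ by an edge if $d(\sigma(u)z,z')\le5\Lambda_i\rho$ or $d(\sigma(u)z',z)\le5\Lambda_i\rho$ for some $u\in K_i$. The neighbors of $z$ lie in $2|K_i|$ balls of radius $5\Lambda_i^2\rho$, so there are fewer than $J_i$ of them. Note that this bound does not involve $\rho$. Hence there is a map $c_i\colon Z\to\{1,\dots,J_i\}$ which takes different values on adjacent points.

Finally choose $m$ so large that Lemma~\ref{lem:normalizer} holds at scale $R$ and that
\begin{equation}\label{eq:far}
d(\sigma(q)y,\sigma(q')y)>4\rho\quad\text{for $y\in A[m]$ and distinct }q,q'\in U.
\end{equation}
This is possible since $\sigma(q)^{-1}\sigma(q')\notin H$.

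\emph{The coloring.} For $y\in A[m]$ choose $a(y)$ such that $p_{a(y)}$ is constant on each ball $B_r(\sigma(q)y)$, $q\in U$. Define
\[\zeta_y\colon U\to Z,\qquad q\mapsto p_{a(y)}(\sigma(q)y).\]
By \eqref{eq:far} this map is injective. If $i\le i_0$, $u\in K_i$ and $q,uq\in U$, then \eqref{eq:r1} gives
\[d(\sigma(u)\zeta_y(q),\zeta_y(uq))\le2\Lambda_i\rho+r+2\rho\le5\Lambda_i\rho.\]
Therefore $c_i\circ\zeta_y$ is $i$-proper. Choose $\omega^y\in\Omega$ with $\omega^y_i|_U=c_i\circ\zeta_y$ for all $i\le i_0$. We color $y$ by the pair $(a(y),c)$, where $\omega^y\in\Omega_c$.

\emph{Monochromatic chains are small.} Let $y_0,\dots,y_n$ be an $R$-chain in $A[m]$ of color $(a,c)$. Choose $g_j$ carrying $y_{j-1}$ to $y_j$ at scale $R$. Then $g_j\in N$ and $s_j\coloneqq\bar g_j\in T$. By \eqref{eq:r2} and the choice of $a(y_j)=a$ we have
\begin{equation}\label{eq:step}
\zeta_{y_j}(q)=\zeta_{y_{j-1}}(qs_j)\quad\text{whenever }q,qs_j\in U.
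\end{equation}
Put $q_0\coloneqq1$ and $q_j\coloneqq s_j\cdots s_1$. We show by induction on $j$ that
\[\zeta_{y_j}(w)=\zeta_{y_0}(wq_j)\text{ for all }w\in W,\qquad q_j\omega^{y_0}\in\Omega_c,\qquad q_j\in T'.\]
This is clear for $j=0$. Suppose that it holds for all indices less than $j$. Then $q_j\in TT'$, so $wq_jq_\nu^{-1}\in U$ for all $w\in W$ and $0\le\nu\le j$. Applying \eqref{eq:step} $j$ times gives
\[\zeta_{y_j}(w)=\zeta_{y_{j-1}}(wq_jq_{j-1}^{-1})=\dots=\zeta_{y_0}(wq_j).\]
Hence the first $i_0$ components of $\omega^{y_j}$ and $q_j\omega^{y_0}$ agree on $W$, and so $q_j\omega^{y_0}\in\Omega_c$. Now all of $q_0\omega^{y_0},\dots,q_j\omega^{y_0}$ lie in $\Omega_c$, which implies $q_j\in T'$. This completes the induction.

For $w=1$ we get $p_a(y_j)=p_a(\sigma(q_j)y_0)$. Thus
\[d_\Gamma(y_0,y_j)\le4\rho+\max\{|\sigma(q)|\mid q\in T'\},\]
and any integer $D$ greater than twice this bound will do.
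\end{proof}

\section{Cubes}\label{sec:cubes}

We now turn to lower bounds. A continuous map from $[0,1]^n$ to a metric space is called an \emph{$m$-wide $n$-cube} if any two points on opposite faces have images at distance greater than $m$.

\begin{lemma}\label{lem:liecube}
A simply connected solvable Lie group $L$ of dimension $k$ with a left-invariant Riemannian metric contains $m$-wide $k$-cubes for all $m$.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. The last non-trivial term $V$ of the derived series is a closed normal subgroup isomorphic to $\bbR^j$. The quotient $L/V$ is simply connected and solvable, and it has a left-invariant metric for which the projection is $1$-Lipschitz. As $L/V$ is contractible, the projection has a continuous section $\tau$. Let $\theta'$ be an $m$-wide $(k-j)$-cube in $L/V$. For $t>0$ and $v\in[0,1]^j\subseteq V$ put
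\[\theta(v,w)\coloneqq(tv)\cdot\tau(\theta'(w)).\]
If $w,w'$ lie on opposite faces, then $d(\theta(v,w),\theta(v',w'))>m$, as we see by projecting. Moreover, by left-invariance the inequality $d(\theta(v,w),\theta(v',w'))\le m$ forces $t(v'-v)$ to lie in a compact subset of $V$ which does not depend on $t$. For large $t$ this is impossible if $v,v'$ lie on opposite faces.
\end{proof}

\begin{prop}\label{prop:cubes}
Let $H\le\Gamma$ be a subgroup with normalizer $N$, and give $Q=N/H$ the metric $d_Q$ of Notation~\ref{not:stratum}. Suppose that $Q$ is coarsely equivalent to a simply connected solvable Lie group $L$ of dimension $k$. Suppose also that for every $m$ there is an $m$-wide $n$-cube $\kappa$ in $(Y,d)$ such that:
\begin{enumerate}
\item $H$ fixes the image of $\kappa$ pointwise;
\item $d(g\kappa(u),\kappa(u'))>m$ for all $g\in S^m\setminus H$ and all $u,u'$.
\end{enumerate}
Then $\asdim Y_\Gamma\ge n+k$.
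\end{prop}
\begin{proof}
We may assume $n+k\ge1$. Let $\psi\colon L\to Q$ be a coarse equivalence, and choose $R_0$ such that points at distance at most $1$ have images at distance at most $R_0$. Suppose that $Y_\Gamma$ has an $(n+k-1,R_0+2,D)$-coloring. Choose $D_1$ such that $d_Q(\psi(x),\psi(x'))\le D$ implies $d(x,x')\le D_1$, and let $\theta$ be a $D_1$-wide $k$-cube in $L$. The map $\psi\circ\theta$ has finite image. So it has a lift $\gamma\colon[0,1]^k\to N$ with $|\gamma(v)|\le j$ for some $j$ and all $v$. Take $\kappa$ for some $m\ge\max(2j+D,\lambda^{j+D}D)$, and put
\[\Theta(v,u)\coloneqq\gamma(v)\kappa(u).\]
If $v$ and $v'$ are sufficiently close, then $\gamma(v')\in g\gamma(v)H$ for some $g\in S^{R_0}$, and so $\Theta(v',u)=g\Theta(v,u)$ by (1). If $u$ and $u'$ are sufficiently close, then $d(\Theta(v',u),\Theta(v',u'))\le1$. Thus $\Theta$ maps the paths in a sufficiently fine grid of $[0,1]^{k+n}$ to $(R_0+2)$-chains in $Y_\Gamma$.

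By Theorem~\ref{thm:hex} there are points $(v,u)$ and $(v',u')$ on opposite faces whose images have warped distance less than $D$. Let $g$ carry $\Theta(v,u)$ to $\Theta(v',u')$ at scale $D$, and put $\eta\coloneqq\gamma(v')^{-1}g\gamma(v)$. Then $|\eta|\le m$ and $d(\eta\kappa(u),\kappa(u'))\le m$. By (2) we have $\eta\in H$. It follows from (1) that $d(\kappa(u),\kappa(u'))\le m$. It also follows that $g\in N$ and $\bar g\,\psi(\theta(v))=\psi(\theta(v'))$, whence $d(\theta(v),\theta(v'))\le D_1$. So neither $u,u'$ nor $v,v'$ lie on opposite faces, a contradiction.
\end{proof}

A virtually polycyclic group $Q$ has a subgroup of finite index which is a uniform lattice in a simply connected solvable Lie group \cite[Theorem~4.28]{Rag}. The dimension of this Lie group is $h(Q)$. So Proposition~\ref{prop:cubes} applies to such $Q$ with $k=h(Q)$. The next lemma provides suitable subgroups $H$.

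\begin{lemma}\label{lem:choice}
Let $\Gamma$ be virtually polycyclic and let $\Sigma$ be a non-empty, closed and conjugation-invariant set of subgroups. Among the members of $\Sigma$ of least Hirsch length there is one whose normalizer has finite index in $\Gamma$.
\end{lemma}
\begin{proof}
Subgroups of $\Gamma$ are finitely generated. Hence $\Sigma$ is countable, and $H_i\to H$ implies $H\le H_i$ for large $i$. So the members of least Hirsch length form a closed invariant subset of $\Sigma$. Choose a minimal non-empty closed invariant subset of it. Being countable and compact, this set has an isolated point. By minimality it is a single discrete orbit, and so it is finite.
\end{proof}

\section{Proof of the Main Theorem}

We first combine the results of Sections~\ref{sec:local} and~\ref{sec:cover}.

\begin{theorem}\label{thm:general}
Let $Y$ be a Noetherian Lipschitz $\Gamma$-space. Assume that
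\begin{enumerate}
\item $Y$ is doubling and $\Gamma$ is virtually polycyclic, or
\item $\asdim Y_\Gamma$ is finite.
\end{enumerate}
Then
\[\asdim Y_\Gamma\le\asdim Y+\sup\{\asdim N_\Gamma(H)/H\mid H\text{ an asymptotic stabilizer}\}.\]
\end{theorem}
\begin{proof}
Let $k$ be the right hand side, which we may assume to be finite. We claim that for every non-empty $A\subseteq Y$ and every $R$ there are $m,D$ such that $A[m]$ has a $(k,R,D)$-coloring with respect to $d_\Gamma$.

If $A$ is not a stratum, then $A[m]$ is empty for large $m$. So let $A$ be a stratum. Take $f$ from Proposition~\ref{prop:local}. In case (1) take $l$ from Proposition~\ref{prop:cover}, and in case (2) let $l\coloneqq\asdim Y_\Gamma$. Let $R'$ and $D$ be given by Lemma~\ref{lem:lower}. There are $m$ and $D'$ such that $A[m]$ has an $(l,R',D')$-coloring. Keeping $D'$ fixed and increasing $m$, we can arrange that all $D'$-small subsets of $A[m]$ have $(k,s,f(s))$-colorings for all $s$. Now Lemma~\ref{lem:lower} proves the claim.

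Suppose that $\asdim(A,d_\Gamma)>k$. Choose $R$ such that $A$ has no $(k,R,D)$-coloring for any $D$, and take $m$ from the claim. By Lemma~\ref{lem:union} the complement $A\setminus A[m]$ has asymptotic dimension greater than $k$. It is the union of the finitely many sets
\[A_g\coloneqq\{y\in A\mid d(gy,y)\le m\},\qquad g\in S^m\setminus\Gamma_A.\]
Again by Lemma~\ref{lem:union}, one of them has asymptotic dimension greater than $k$. The group $\Gamma_{A_g}$ contains $g$, so it is strictly larger than $\Gamma_A$. If $\asdim Y_\Gamma>k$, we can start with $A=Y$ and repeat this step indefinitely. This contradicts the assumption that $Y$ is Noetherian.
\end{proof}

\begin{cor}\label{cor:upper}
If $\Gamma$ is virtually polycyclic and $Y$ is a doubling Lipschitz $\Gamma$-space, then
\[\asdim Y_\Gamma\le\asdim Y+h(\Gamma)-\min\{h(H)\mid H\in\Sigma(Y)\}.\]
\end{cor}
\begin{proof}
Let $A$ be a stratum and $H=\Gamma_A$. Choose $y_m\in A[m]$. The stabilizer of $y_m$ meets $S^m$ in a subset of $H$. So a subsequence of these stabilizers converges to some $H_0\in\Sigma(Y)$ with $H_0\le H$. By Theorem~\ref{thm:hirsch},
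\[\asdim N_\Gamma(H)/H=h(N_\Gamma(H))-h(H)\le h(\Gamma)-h(H_0).\]
Now apply Theorem~\ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality is Corollary~\ref{cor:upper} for $Y=\mcO X$.

Let $X$ be a closed connected Riemannian manifold of dimension $n$. Let $X_0$ be the set of points which do not lie in the boundary of the fixed point set of any $g\in\Gamma$. It is invariant, and it is dense by Baire's theorem. An element which fixes a point of $X_0$ fixes a neighborhood of that point.

Every $H\in\Sigma(X)$ contains a member of $\Sigma(X_0)$. Indeed, choose $x_m\in X$ with $\Gamma_{x_m}\cap S^m=H\cap S^m$. If $x_m'\in X_0$ is close enough to $x_m$, then $\Gamma_{x_m'}\cap S^m\subseteq H$. So every accumulation point of the sequence $\Gamma_{x'_m}$ is contained in $H$. Since $\Sigma(X_0)\subseteq\Sigma(X)$, the least Hirsch length is the same for both sets. By Lemma~\ref{lem:choice} it is attained by some $H\in\Sigma(X_0)$ whose normalizer $N$ has finite index. Then $h(N/H)=h(\Gamma)-h(H)$.

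Let $m$ be so large that $S^m$ contains a generating set of $H$, and choose $x\in X_0$ with $\Gamma_x\cap S^m=H\cap S^m$. Then $H$ fixes a neighborhood of $x$ pointwise, and every $g\in S^m\setminus H$ moves $x$. So a sufficiently small embedded $n$-cube containing $x$ is fixed pointwise by $H$ and is disjoint from its translates under $S^m\setminus H$. Placed in the level $(X,td)$ for large $t$, this cube is $m$-wide and satisfies both conditions of Proposition~\ref{prop:cubes}. We conclude that $\asdim\mcO_\Gamma X\ge n+h(\Gamma)-h(H)$.
\end{proof}

\begin{rem}
We have followed \cite{Saw} in treating the cone as the family of its levels. For a manifold $(X,g_X)$, Roe's original cone is $X\times[1,\infty)$ with the Riemannian metric $t^2g_X+dt^2$. This is a doubling Lipschitz $\Gamma$-space of asymptotic dimension $\dim X+1$ with the same stabilizers as $X$. The cubes above can be multiplied by a radial interval of length $m+1$. So Corollary~\ref{cor:upper} and Proposition~\ref{prop:cubes} show that for this version the value in Theorem~\ref{thm:main} increases by exactly one.
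\end{rem}

\section{Applications}\label{sec:applications}

\subsection*{The dimension of the orbits}
Give a non-empty $\Gamma$-set $Y$ the metric in which distinct points have infinite distance. Then $Y_\Gamma$ is the disjoint union of the Schreier graphs of the orbits. This special case explains the correction term in Theorem~\ref{thm:main}.

\begin{prop}\label{prop:orbits}
If $\Gamma$ is virtually polycyclic, then the disjoint union of the Schreier graphs of the orbits in $Y$ has asymptotic dimension $h(\Gamma)-\min\{h(H)\mid H\in\Sigma(Y)\}$.
\end{prop}
\begin{proof}
The space $Y$ is doubling and $\asdim Y=0$, so Corollary~\ref{cor:upper} gives the upper bound. Choose $H\in\Sigma(Y)$ as in Lemma~\ref{lem:choice}. For large $m$, a point $y$ with $\Gamma_y\cap S^m=H\cap S^m$ is a $0$-cube as required in Proposition~\ref{prop:cubes}. This gives the lower bound.
\end{proof}

\subsection*{Boundaries of hyperbolic groups}
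Let $\mcF$ be a family of subgroups which is closed under passing to overgroups of finite index. An action on a compact space $X$ is \emph{finitely $\mcF$-amenable} if there is $l$ with the following property, see \cite[Section~2]{Bar}. For all $R$ and $\varepsilon>0$ there are a simplicial $\Gamma$-complex $E$ of dimension at most $l$, whose simplices have stabilizers in $\mcF$, and a continuous map $\varphi\colon X\to E$ such that $\|\varphi(gx)-g\varphi(x)\|_1<\varepsilon$ for all $g\in S^R$ and $x\in X$. Here $E$ carries the $\ell^1$-metric. Hirshberg and Wu use this notion to transfer long thin covers from subgroups to $\Gamma$ \cite[Theorem~9.7]{HW}. The following is an analogue for warped cones.

\begin{theorem}\label{thm:amenable}
Let $\mcF$ be the family of virtually polycyclic subgroups of $\Gamma$ of Hirsch length at most $k$. If $X$ is a compact doubling Lipschitz $\Gamma$-space and the action is finitely $\mcF$-amenable, then $\asdim\mcO_\Gamma X$ is finite.
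\end{theorem}
\begin{proof}
Let $l$ be as above, $n\coloneqq\dim_NX$ and $\varepsilon\coloneqq(l+1)^{-2}$. Given $R$, choose $\varphi\colon X\to E$ for $R$ and $\varepsilon$.

For $\xi\in E$ let $\xi_0\ge\dots\ge\xi_l\ge\xi_{l+1}=0$ be its largest barycentric coordinates. Since $\xi_0\ge(l+1)^{-1}$, there is a least $i=i(\xi)$ with $\xi_i-\xi_{i+1}\ge\varepsilon$. Let $\Delta(\xi)$ be the simplex spanned by the $i+1$ vertices with the largest coordinates. Then $i(g\xi)=i(\xi)$ and $\Delta(g\xi)=g\Delta(\xi)$. Moreover,
\begin{equation}\label{eq:simplex}
i(\xi)=i(\xi')\ \text{ and }\ \|\xi-\xi'\|_1<2\varepsilon\quad\Longrightarrow\quad\Delta(\xi)=\Delta(\xi').
\end{equation}
For otherwise there are vertices $v\in\Delta(\xi)\setminus\Delta(\xi')$ and $w\in\Delta(\xi')\setminus\Delta(\xi)$, and these two coordinates alone contribute at least $2\varepsilon$ to $\|\xi-\xi'\|_1$.

Write $i_x\coloneqq i(\varphi(x))$ and $\Delta_x\coloneqq\Delta(\varphi(x))$. By \eqref{eq:simplex} and compactness only finitely many simplices $\Delta_x$ occur. Choose a representative in each $\Gamma$-orbit which contains one of them. Choose elements $\gamma_x$, depending only on $\Delta_x$, such that $\gamma_x\Delta_x$ is a representative. Let $G_x\in\mcF$ be the stabilizer of $\gamma_x\Delta_x$. We fix a finite generating set for each of these finitely many groups.

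Denote the points of $\mcO X$ by $(t,x)$. As $\varphi$ is uniformly continuous, there is $t_0$ with the following property. If $t\ge t_0$ and $g$ carries $(t,x)$ to $(t,x')$ at scale $R$, then $\|g\varphi(x)-\varphi(x')\|_1<2\varepsilon$. If in addition $i_x=i_{x'}$, then $\Delta_{x'}=g\Delta_x$ by \eqref{eq:simplex}. Hence $G_x=G_{x'}$, and this group contains $\gamma_{x'}g\gamma_x^{-1}$. Only finitely many such elements occur. So there is $R'$, independent of $t,x,x'$, such that $(t,\gamma_xx)$ and $(t,\gamma_{x'}x')$ have distance less than $R'$ in $\mcO_{G_x}X$.

By Theorem~\ref{thm:main} there is $D$ such that each of the spaces $\mcO_{G_x}X$ has an $(n+k,R',D)$-coloring. For $t\ge t_0$ color $(t,x)$ by the pair consisting of $i_x$ and the color of $(t,\gamma_xx)$ in $\mcO_{G_x}X$. Under $(t,x)\mapsto(t,\gamma_xx)$ a monochromatic $R$-chain becomes a monochromatic $R'$-chain in a single $\mcO_{G_x}X$. This map moves points a bounded distance in $\mcO_\Gamma X$, and the identity $\mcO_{G_x}X\to\mcO_\Gamma X$ is Lipschitz. Hence monochromatic $R$-chains are uniformly small. The levels $t<t_0$ have uniformly bounded diameter and can be given any one of the colors. Thus $\asdim\mcO_\Gamma X<(l+1)(n+k+1)$.
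\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
The group $\Gamma$ acts on $\partial\Gamma$ by Lipschitz homeomorphisms with virtually cyclic stabilizers. The boundary is doubling \cite{BS}, and Buyalo and Lebedeva proved that $\dim_N\partial\Gamma=\dim\partial\Gamma$ and $\asdim\Gamma=\dim\partial\Gamma+1$ \cite{BL}. The action is finitely amenable for the family of virtually cyclic subgroups by \cite{BLR}, see \cite[Section~2]{Bar}. So $\asdim\mcO_\Gamma\partial\Gamma$ is finite by Theorem~\ref{thm:amenable}.

Let $A\subseteq\mcO\partial\Gamma$ be non-empty. If $t$ is bounded on $A$, then $\Gamma_A=\Gamma$. Otherwise there are $(t_i,x_i)\in A$ with $t_i\to\infty$ and $x_i\to x$, and then $\Gamma_A$ fixes $x$. By compactness, an increasing union of subgroups with fixed points has a fixed point. Such a union is virtually cyclic and hence finitely generated. It follows that $\mcO\partial\Gamma$ is Noetherian and that every asymptotic stabilizer $H$ is $\Gamma$ or virtually cyclic.

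If $H$ is infinite, then $N_\Gamma(H)/H$ is finite. If $H$ is finite, then $N_\Gamma(H)/H$ is coarsely equivalent to a subgroup of $\Gamma$. In both cases its asymptotic dimension is at most $\asdim\Gamma$. Now Theorem~\ref{thm:general} gives
\[\asdim\mcO_\Gamma\partial\Gamma\le\dim_N\partial\Gamma+\asdim\Gamma=2\dim\partial\Gamma+1.\]

Finally let $\Gamma$ be the fundamental group of a closed hyperbolic manifold of dimension $n+1$. Then $\partial\Gamma$ is an $n$-sphere, and $\Gamma$ is coarsely equivalent to hyperbolic space, which is a solvable Lie group $\bbR^n\rtimes\bbR$ with a left-invariant metric. Each non-trivial element fixes only two points of the sphere, so some point has trivial stabilizer. Small embedded $n$-cubes containing this point, placed in high levels, satisfy the assumptions of Proposition~\ref{prop:cubes} for the trivial subgroup. Hence $\asdim\mcO_\Gamma\partial\Gamma\ge2n+1$.
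\end{proof}

\end{document}
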